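\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Necessary and sufficient conditions in the second Bogolyubov theorem for Lipschitz systems, with application to an asymmetric oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the conclusion of the second Bogolyubov theorem holds for a periodic system $\dot x=\eps g(t,x,\eps)$ that is only Lipschitz in $x$. A Hurwitz zero of a smooth averaging function is not enough: the periodic solution may be nonunique, or unique and repelling. We give a necessary and sufficient condition, in every dimension, for a unique periodic solution that is uniformly exponentially stable and remains so under small detuning. In dimensions one and two the condition says that a set of averaged Jacobian matrices consists of Hurwitz matrices. In higher dimensions this spectral condition gives existence and uniqueness, but not stability. The theorem of Buic\u{a}, Llibre and Makarenkov is the case in which the set has one element. We also show that their uniformity hypothesis can be dropped at the cost of a set of detunings whose measure tends to zero with $\eps$. As an application we find the exact condition for uniform global exponential stability of a weakly asymmetric oscillator under arbitrary periodic forcing.
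\end{abstract}

\section{Introduction}

This paper concerns the $T$--periodic solutions of
\begin{equation}\label{ps}
\dot x=\eps g(t,x,\eps),
\end{equation}
where $\eps>0$ is small, $\Omega\subset\R^k$ is open, and $g\in C^0(\R\times\Omega\times[0,1],\R^k)$ is $T$--periodic in $t$. We write $\av{\cdot}$ for the mean over a period and define the averaging function by
\[
g_0(v)=\av{g(\cdot,v,0)}=\frac1T\int_0^Tg(t,v,0)\,dt .
\]
A matrix is called Hurwitz if its spectrum lies in the open left half-plane. For $g$ of class $C^1$, the second Bogolyubov theorem \cite{bog} reads: \emph{if $g_0(v_0)=0$ and $g_0'(v_0)$ is Hurwitz, then for small $\eps$ there is exactly one $T$--periodic solution near $v_0$, and it is asymptotically stable.}

Models with diodes, cracks or one-sided springs lead to functions $g$ that are merely Lipschitz; see the survey of applications in \cite{blm}. Their study goes back to Mitropol'skii \cite{mit}. Existence follows from degree theory even for continuous $g$ (see \cite{ns} and its references), so the difficulty lies in uniqueness and stability. After the work of Buic\u{a} and Daniilidis \cite{bd}, Buic\u{a}, Llibre and Makarenkov \cite[Theorem~2.1]{blm} obtained both properties under the following hypotheses, where $B_\delta(v)$ is the closed Euclidean ball.
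\begin{itemize}
\item[(i)] $g$ is $L$--Lipschitz in its second variable.
\item[(ii)] For each $\gamma>0$ there is $\delta>0$ such that
\[
|\av{g(\cdot,v_1+u,\eps)-g(\cdot,v_2+u,\eps)}-g_0(v_1)+g_0(v_2)|\le\gamma|v_1-v_2|
\]
for $v_1,v_2\in B_\delta(v_0)$, $\eps\in[0,\delta]$ and all continuous $u$ with $\|u\|_\infty\le\delta$.
\item[(iii)] $g_0(v_0)=0$.
\item[(iv)] For some $\alpha,\delta_0>0$, $q\in(0,1)$ and some norm $|\cdot|_0$, the map $I+\alpha g_0$ is $q$--Lipschitz on $B_{\delta_0}(v_0)\subset\Omega$ in this norm.
\end{itemize}
Condition (iv) holds if $g_0$ is $C^1$ and $g_0'(v_0)$ is Hurwitz \cite[Lemma~2.7]{blm}. Later work treats domains of attraction \cite{mak} and bifurcation from families of periodic solutions, where uniqueness again rests on an additional Lipschitz estimate \cite{blm12}. The abstract method of Mawhin and Novoa \cite{mn} assumes that the averaged operator is $C^1$ on a function space. The higher order theory of Abdelfattah, Eisa and Stechlinski \cite{aes} assumes lexicographic smoothness.

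One would like simply to delete (ii). This is impossible. For the system
\begin{equation}\label{ex}
\dot x_1=\eps(-x_1-\omega x_2+\cos t+2\pi|x_1|\sin t),\qquad \dot x_2=\eps(\omega x_1-x_2)
\end{equation}
the function $g_0$ is linear, with eigenvalues $-1\pm i\omega$. Yet for all small $\eps$ there are three periodic solutions near $0$ when $\omega=0$, and when $\omega=2$ the only $2\pi$--periodic solution is repelling. In particular, Mitropol'skii's uniqueness theorem needs more hypotheses than those quoted in the introduction of \cite{blm}. The theorems proved in \cite{blm} are not affected.

In Section~2 we identify what should replace (ii) and (iv). Theorem~\ref{main} gives a necessary and sufficient condition for Bogolyubov's conclusion in its uniform exponential form, required to persist when a small constant is added to $g$. For $k\le2$ the condition is spectral. For $k\ge3$ it is a nonlinear condition, and the spectral one is strictly weaker. Theorem~\ref{meas} shows that (ii) can be deleted if a set of constants of small measure is excluded. Proposition~\ref{sharp} shows the limits of both theorems. Section~3 contains the application, and two proofs are deferred to the Appendix.

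The change of behaviour at $k=3$ is that of the Markus--Yamabe problem. For $C^1$ fields its answer is positive in the plane \cite{fes,glu,gut} and negative in $\R^3$ \cite{cima}. The same is true for continuous piecewise linear fields with two zones \cite{cfpt,lz}. We need a planar result for arbitrary Lipschitz fields, with no linearization at the equilibrium, and we prove one using the flux identity of Olech \cite{ole}. In our three-dimensional example even the convex hull of the Jacobian matrices consists of Hurwitz matrices.

\section{Main results}

From now on (i) and (iii) are assumed. Fix a set $\cF\ni0$ of continuous $T$--periodic functions $\R\to\R^k$ with zero mean. We embed \eqref{ps} in the family
\begin{equation}\label{fam}
\dot x=\eps\bigl(g(t,x,\eps)-c\bigr)+f(t),\qquad c\in\R^k,\quad f\in\cF .
\end{equation}
We call $c$ the \emph{detuning}, and write $\lambda=(\eps,c,f)$ and $|\lambda|=\eps+|c|+\|f\|_\infty$, always with $\eps>0$.

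A sequence $(w_n,\eps_n)$ is \emph{admissible} if $w_n\to v_0$ uniformly and $w_n$ is a $T$--periodic solution of \eqref{fam} for some $\lambda_n=(\eps_n,c_n,f_n)$ with $|\lambda_n|\to0$. The choice $\cF=\{0\}$ gives the fewest admissible sequences, and so the weakest hypotheses below. If $\cF$ contains all functions of zero mean, admissibility just means that $\eps_n\to0^+$ and that the $T$--periodic functions $w_n$ tend to $v_0$ in $C^1$. In that case no solution has to be known in advance.

For a continuous $T$--periodic function $w$ put
\[
G_{w,\eps}(z)=\av{g(\cdot,w+z,\eps)-g(\cdot,w,\eps)} .
\]
The pair $(w,\eps)$ is \emph{regular} if $g(t,\cdot,\eps)$ is differentiable at $w(t)$ for almost all $t$. By dominated convergence, $G_{w,\eps}$ is then differentiable at $0$, with derivative
\[
A(w,\eps)=\av{g'_v(\cdot,w,\eps)} .
\]
Let $\cA$ be the set of all limits of $A(w_n,\eps_n)$ along admissible sequences of regular pairs. It is compact, and it is nonempty by Lemma~\ref{red} below. A \emph{tangent field} is a locally uniform limit
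\begin{equation}\label{tan}
H(z)=\lim_{n\to\infty}r_n^{-1}G_{w_n,\eps_n}(r_nz),\qquad r_n\to0^+,
\end{equation}
along an admissible sequence. Tangent fields are $L$--Lipschitz on $\R^k$ and vanish at $0$.

\begin{theorem}\label{main}
Assume {\rm(i)} and {\rm(iii)}, and consider the following properties.
\begin{itemize}
\item[\rm(A)] Every matrix in $\cA$ is Hurwitz.
\item[\rm(B)] There are $\delta,C,\mu>0$ such that, for all small $|\lambda|$, system \eqref{fam} has a $T$--periodic solution $x_\lambda$, with $x_\lambda\to v_0$ uniformly as $|\lambda|\to0$, and every solution with $x(0)\in B_\delta(v_0)$ satisfies
\begin{equation}\label{exp}
|x(t)-x_\lambda(t)|\le Ce^{-\mu\eps t}|x(0)-x_\lambda(0)|,\qquad t\ge0 .
\end{equation}
\item[\rm(C)] For every tangent field $H$, all solutions of $\dot z=H(z)$ tend to $0$.
\end{itemize}
Then:
\begin{itemize}
\item[\rm(a)] In every dimension, {\rm(B)} and {\rm(C)} are equivalent, and they imply {\rm(A)}.
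\item[\rm(b)] In every dimension, {\rm(A)} implies that there is $\delta>0$ such that for small $|\lambda|$ exactly one $T$--periodic solution $x_\lambda$ starts in $B_\delta(v_0)$. It tends to $v_0$ as $|\lambda|\to0$. For each fixed $\eps$ and $f$ it is asymptotically stable for almost every $c$.
\item[\rm(c)] If $k\le2$, then {\rm(A)}, {\rm(B)} and {\rm(C)} are equivalent.
\end{itemize}
\end{theorem}

Note that (B) with $c=0$ and $f=0$ contains the existence, uniqueness and asymptotic stability of the periodic solution of \eqref{ps}.

All the assertions are local. Composing $g(t,\cdot,\eps)$ with the projection onto a small ball centred at $v_0$, we may therefore assume that $\Omega=\R^k$. We write $h=\eps T$ and assume that $hL\le1/8$. The first lemma introduces the determining function of Cesari and Hale \cite{hale}.

\begin{lemma}\label{red}
Given $\eps$, $f$ and $v$, there is exactly one value $c=\Phi(v)=\Phi_{\eps,f}(v)$ for which the solution $p(t,v)$ of \eqref{fam} starting at $v$ is $T$--periodic. As $\eps+\|f\|_\infty\to0$, we have $p(t,v)\to v$ and $\Phi\to g_0$, uniformly for bounded $v$. The map $p(t,\cdot)-I$ is $\frac12$--Lipschitz, $\Phi$ is $2L$--Lipschitz, and for $w=p(\cdot,v)$ we have
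\begin{equation}\label{PG}
|\Phi(v+z)-\Phi(v)-G_{w,\eps}(z)|\le4L^2h|z| .
\end{equation}
For almost every $v$, the pair $(w,\eps)$ is regular, $\Phi'(v)$ exists, and
\begin{equation}\label{PA}
\|\Phi'(v)-A(w,\eps)\|\le4L^2h .
\end{equation}
\end{lemma}

\begin{proof}
Periodicity is equivalent to $c=\av{g(\cdot,p,\eps)}$. So $p$ must be a fixed point in $C^0([0,T],\R^k)$ of
\[
p\mapsto v+\int_0^t\bigl[\eps g(s,p(s),\eps)-\eps\av{g(\cdot,p,\eps)}+f(s)\bigr]\,ds .
\]
This operator has Lipschitz constant $2hL\le1/4$. It follows that $p$ exists and is unique, that the stated limits hold, and that
\[
|p(t,v+z)-p(t,v)|\le2|z|,\qquad |p(t,v+z)-p(t,v)-z|\le4hL|z| .
\]
Since $\Phi(v)=\av{g(\cdot,p(\cdot,v),\eps)}$, we obtain the Lipschitz bounds and \eqref{PG}.

Each $p(t,\cdot)$ is a bi-Lipschitz homeomorphism. By Rademacher's theorem, for each $t$ the function $g(t,\cdot,\eps)$ is differentiable at $p(t,v)$ for almost all $v$. By Fubini's theorem $(w,\eps)$ is regular for almost all $v$. Letting $z\to0$ in \eqref{PG} gives \eqref{PA}.
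\end{proof}

Let $w$ be a $T$--periodic solution of \eqref{fam}, and let $x$ be the solution with $x(0)=w(0)+z$. Then $Q(z)=x(T)-w(0)$ is the Poincar\'e map centred at $w$. Gronwall's lemma gives $|x(t)-w(t)|\le e^{\eps Lt}|z|$ for $t\ge0$. Hence $|x(t)-w(t)-z|\le2hL|z|$ on $[0,T]$, and
\begin{equation}\label{Q}
|Q(z)-z-hG_{w,\eps}(z)|\le2L^2h^2|z| .
\end{equation}

\begin{lemma}\label{euler}
Let $H$ be given by \eqref{tan}, let $\varphi_s$ be its flow, and let $Q_n$ be the Poincar\'e map centred at $w_n$. If $z_n\to z$, $s>0$ and $j_n=\lfloor s/(\eps_nT)\rfloor$, then $r_n^{-1}Q_n^{j_n}(r_nz_n)\to\varphi_s(z)$.
\end{lemma}

\begin{proof}
For $j\le j_n$ the points $y_j=r_n^{-1}Q_n^j(r_nz_n)$ satisfy $|y_j|\le e^{Ls}|z_n|$. By \eqref{Q} and \eqref{tan}, $y_{j+1}=y_j+\eps_nT\,(H(y_j)+o(1))$ uniformly in $j\le j_n$. This is Euler's scheme for the Lipschitz field $H$, with an error per unit time that tends to zero. It therefore converges to the flow.
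\end{proof}

The set $\cA$ need not be convex, so Clarke's inverse function theorem \cite{cla} is not available for $\Phi$. We use the next lemma instead. Local invertibility under spectral conditions of this kind is due to Kovalev and Onninen \cite{ko}. We need uniform constants, and in the Lipschitz case there is a short direct proof.

\begin{lemma}\label{inv}
Let $K$ be a compact set of matrices with no eigenvalue in $[0,\infty)$. There are $m,\theta>0$, depending only on $K$, with the following property. If $\Phi:B_r(v_0)\to\R^k$ is Lipschitz and $\Phi'\in K$ almost everywhere, then
\begin{equation}\label{low}
|\Phi(v_1)-\Phi(v_2)-s(v_1-v_2)|\ge m|v_1-v_2|
\end{equation}
for all $s\ge0$ and $v_1,v_2\in B_{\theta r}(v_0)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\max_K\|A\|$ and $2m=\inf\{|Az-sz|:A\in K,\ s\ge0,\ |z|=1\}>0$. For $s\ge s_0=\Lambda+m$, inequality \eqref{low} holds on all of $B_r(v_0)$.

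Suppose that \eqref{low} holds on $B_\rho(v_0)$ for some $s\in(0,s_0]$, and put $\Phi_s=\Phi-sI$. By invariance of domain, $\Phi_s(B_\rho(v_0))$ contains $B'=B_{m\rho}(\Phi_s(v_0))$. The inverse of $\Phi_s$ is Lipschitz on $B'$. Since $\Phi_s$ maps null sets to null sets, the derivative of the inverse is almost everywhere of the form $(A-sI)^{-1}$ with $A\in K$. As $B'$ is convex, the inverse is $1/(2m)$--Lipschitz on $B'$.

Now $\Phi_s$ maps $B_{\kappa\rho}(v_0)$ into $B'$, where $\kappa=m/(\Lambda+s_0)$. On this smaller ball \eqref{low} thus holds with $2m$ in place of $m$. Consequently it holds there, with the constant $m$, for all parameters in $[s-m,s]$. After $\lceil s_0/m\rceil$ such steps we reach $s=0$.
\end{proof}

The last ingredient is the following Markus--Yamabe theorem, which is proved in the Appendix.

\begin{proposition}\label{MY}
Let $H:\R^2\to\R^2$ be Lipschitz with $H(0)=0$. Suppose that, for some $a,m>0$, we have $\operatorname{div}H\le-a$ almost everywhere and $|H(z)-sz|\ge m|z|$ for all $z\in\R^2$ and $s\ge0$. Then all solutions of $\dot z=H(z)$ tend to $0$.
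\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with (b). Let $K$ be a compact neighbourhood of $\cA$ consisting of Hurwitz matrices. There is $r>0$ such that, whenever $\eps+\|f\|_\infty\le r$,
\begin{equation}\label{inK}
\Phi'(v)\in K\quad\text{and}\quad A(p(\cdot,v),\eps)\in K\qquad\text{for almost all }v\in B_r(v_0).
\end{equation}
Indeed, otherwise Lemma~\ref{red} would give an admissible sequence of regular pairs whose matrices converge to a point outside the interior of $K$.

By Lemma~\ref{inv}, \eqref{low} holds on $B_\delta(v_0)$ with $\delta=\theta r$. So $\Phi$ is injective on this ball, and its image contains $B_{m\delta}(\Phi(v_0))$. Since $\Phi(v_0)\to0$, for small $|\lambda|$ the equation $\Phi(v)=c$ has exactly one solution $v_\lambda\in B_\delta(v_0)$. Moreover $|v_\lambda-v_0|\le|c-\Phi(v_0)|/m\to0$. Put $x_\lambda=p(\cdot,v_\lambda)$.

Since $\Phi$ maps null sets to null sets, for almost all $c$ the pair $(x_\lambda,\eps)$ is regular and its matrix $A$ lies in $K$. Let $S_A$ solve $A^\top S_A+S_AA=-I$, and put $|z|_A^2=z^\top S_Az$. As $K$ is compact, these norms are uniformly equivalent to $|\cdot|$, and $|(I+hA)z|_A\le(1-\kappa h)|z|_A$ for small $h$, with $\kappa>0$ independent of $A\in K$. By \eqref{Q}, if $h$ is below a threshold depending only on $K$ and $L$, then $|Q(z)|_A\le(1-\kappa h/2)|z|_A$ for $z$ near $0$. This proves (b).

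Next we prove (a). If (B) holds, then every admissible sequence has $w_n=x_{\lambda_n}$ for large $n$. Lemma~\ref{euler} and \eqref{exp} give $|\varphi_s(z)|\le Ce^{-\mu s}|z|$ for every tangent field. So (C) holds.

Let $A=\lim A(w_n,\eps_n)\in\cA$. If $r_n$ tends to zero fast enough, the limit in \eqref{tan} is $Az$. Hence (C) implies (A).

Now assume (C). Then (b) provides $x_\lambda$; let $Q$ be centred at $x_\lambda$. We claim that there are $S,\delta>0$ such that, whenever $|\lambda|\le\delta$ and $0<|z|\le2\delta$,
\begin{equation}\label{half}
|Q^j(z)|\le|z|/2\quad\text{for some integer }j\text{ with }1\le j\le S/h .
\end{equation}
If not, choose counterexamples $\lambda_n$ and $r_nz_n$ for $S=n$ and $\delta=1/n$, where $r_n>0$ and $|z_n|=1$. By the Arzel\`a--Ascoli theorem we may assume that $z_n\to z$ and that the limit \eqref{tan} exists with $w_n=x_{\lambda_n}$. By (C), $|\varphi_s(z)|<1/2$ for some $s>0$. Lemma~\ref{euler} then gives a contradiction.

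Let $|\lambda|$ be so small that $x_\lambda(0)\in B_\delta(v_0)$, and let $x(0)\in B_\delta(v_0)$. Iterating \eqref{half}, we find multiples $0=t_0<t_1<\cdots$ of $T$ with $\eps(t_{i+1}-t_i)\le S$ and
\[
|x(t)-x_\lambda(t)|\le e^{LS}2^{-i}|x(0)-x_\lambda(0)|\quad\text{for }t_i\le t\le t_{i+1}.
\]
This gives \eqref{exp} with $C=2e^{LS}$ and $\mu=(\ln2)/S$, and completes the proof of (a).

For (c) it remains to deduce (C) from (A). Let $H$ be given by \eqref{tan}, and put $v_n=w_n(0)$ and $\Phi_n=\Phi_{\eps_n,f_n}$. By \eqref{PG},
\begin{equation}\label{HPhi}
H(z)=\lim r_n^{-1}\bigl(\Phi_n(v_n+r_nz)-\Phi_n(v_n)\bigr)
\end{equation}
locally uniformly. Inequality \eqref{low} gives $|H(z)-sz|\ge m|z|$ for $s\ge0$. Passing to the limit in \eqref{inK} in the sense of distributions gives $\operatorname{div}H\le\max_K\operatorname{tr}A<0$. If $k=1$ this already proves (C). If $k=2$ we apply Proposition~\ref{MY}.
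\end{proof}

For applications it is convenient to bound $\cA$ by a set that is computed at $v_0$. Let $\partial g(t)$ be the convex hull of all limits of $g'_v(t,v_n,\eps_n)$ with $v_n\to v_0$ and $\eps_n\to0^+$. If $g$ does not depend on $\eps$, this is Clarke's generalized Jacobian \cite{cla}. Put
\[
\cM=\{\av{M}:M\text{ is measurable and }M(t)\in\partial g(t)\text{ almost everywhere}\}.
\]

\begin{corollary}\label{cor}
For every $\cF$ we have $\cA\subset\cM$. Property {\rm(B)} holds in each of the following cases.
\begin{itemize}
\item[\rm(a)] $k=2$ and $\operatorname{tr}A<0<\det A$ for all $A\in\cM$.
\item[\rm(b)] $k$ is arbitrary, and for some $\alpha>0$ and some norm $|\cdot|_0$, the operator norm satisfies $\|I+\alpha A\|_0<1$ for all $A\in\cA$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $A=\lim\av{M_n}\in\cA$, where $M_n(t)=g'_v(t,w_n(t),\eps_n)$. Then $\operatorname{dist}(M_n(t),\partial g(t))\to0$ almost everywhere. A subsequence of $M_n$ has a weak limit $M$ in $L^2$. By Mazur's lemma $M(t)\in\partial g(t)$ almost everywhere, so $A=\av M\in\cM$. Case (a) now follows from Theorem~\ref{main}(c).

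In case (b), property (A) holds, and $K$ in \eqref{inK} can be chosen so that $\|I+\alpha A\|_0\le q<1$ on $K$. By \eqref{HPhi}, every tangent field satisfies $|z+\alpha H(z)|_0\le q|z|_0$. Hence $|z(s)|_0\le e^{-(1-q)s/\alpha}|z(0)|_0$ along its solutions, and (C) holds.
\end{proof}

\begin{remark}\label{comp}
Hypothesis (ii) gives $|G_{w,\eps}(z)-g_0(v_0+z)|\le\gamma|z|$ whenever $\|w-v_0\|_\infty$, $\eps$ and $|z|$ are at most $\delta$. The matrices of any two such regular pairs therefore differ by at most $2\gamma$. So (ii) forces $\cA$ to consist of a single matrix $A$, and (iv) then gives $\|I+\alpha A\|_0\le q$. Thus \cite[Theorem~2.1]{blm} is the one-matrix case of Corollary~\ref{cor}(b). The same holds for the piecewise differentiable version \cite[Theorem~2.5]{blm}, which is deduced from it.
\end{remark}

The criterion of Theorem~\ref{main} cannot be read off from $g_0$, as \eqref{ex} shows. Our second theorem says that $g_0$ nevertheless decides the matter for most detunings.

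\begin{theorem}\label{meas}
Assume {\rm(i)}, {\rm(iii)}, {\rm(iv)} and
\begin{equation}\label{L1}
\int_0^T\!\!\int_{B_{\delta_0}(v_0)}\|g'_v(t,v,\eps)-g'_v(t,v,0)\|\,dv\,dt\to0\quad\text{as }\eps\to0 .
\end{equation}
Then there are $\rho,\delta,C,\mu>0$ and sets $E_\eps\subset\R^k$, with $\operatorname{mes}E_\eps\to0$ as $\eps\to0$, for which the following holds. If $\eps$ is small, $f=0$ and $c\in B_\rho(0)\setminus E_\eps$, then exactly one $T$--periodic solution $x_\lambda$ of \eqref{fam} starts in $B_\delta(v_0)$, and \eqref{exp} holds for all $x(0)\in B_\delta(v_0)$.
\end{theorem}

Condition \eqref{L1} only restricts the dependence on $\eps$. It is automatic for $g=g_1(t,v)+\eps g_2(t,v,\eps)$ with $g_1,g_2$ Lipschitz in $v$. It cannot simply be omitted: for $g=-v+5\eps\sin(v/\eps)$ and every $c$, system \eqref{fam} has at least three equilibria within distance $5\eps$ of $-c$. The proof below uses the maximal function as in the Lipschitz truncation method of Acerbi and Fusco \cite{af}.

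\begin{proof}
Choose $\kappa\ge1$ with $|z|/\kappa\le|z|_0\le\kappa|z|$. Put $\delta=\delta_0/(10\kappa^2)$, $B=B_{\delta_0/2}(v_0)$ and $\Psi=\Phi_{\eps,0}-g_0$. The function $\Psi$ is $3L$--Lipschitz.

We first show that $\int_B\|\Psi'\|\to0$. By \eqref{PA} it suffices to prove that
\[
g'_v(t,p(t,v),\eps)\to g'_v(t,v,0)\quad\text{in }L^1([0,T]\times B).
\]
For small $\eps$ the map $p(t,\cdot)$ sends $B$ into $B_{\delta_0}(v_0)$, and its inverse is $2$--Lipschitz. Composition with $p$ therefore multiplies $L^1$ norms by at most $2^k$. So we may replace $g'_v(\cdot,\cdot,\eps)$ by $g'_v(\cdot,\cdot,0)$, using \eqref{L1}, and then approximate the latter in $L^1$ by a continuous function. For a continuous function the convergence is clear.

Put $\gamma=(1-q)/(4\alpha\kappa^2)$ and $\gamma_1=\frac\gamma5\left(\frac{\gamma}{12L}\right)^k$. Let $N_\eps$ be the set of $v\in B_\delta(v_0)$ at which the centred Hardy--Littlewood maximal function of $\mathbf 1_B\|\Psi'\|$ exceeds $\gamma_1$. By the weak $(1,1)$ inequality, $\operatorname{mes}N_\eps\to0$. Put $E_\eps=\Phi(N_\eps)$. Since $\Phi$ is $2L$--Lipschitz, $\operatorname{mes}E_\eps\to0$.

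We claim that
\begin{equation}\label{pt}
|\Psi(v+z)-\Psi(v)|\le\gamma|z|\quad\text{for }v\in B_\delta(v_0)\setminus N_\eps,\ |z|\le2\kappa^2\delta .
\end{equation}
Let $r=|z|$, so that $B_{2r}(v)\subset B$. Integration along the radii shows that the mean of $|\Psi-\Psi(v)|$ over $B_{2r}(v)$ is at most $2r\gamma_1$. If \eqref{pt} failed, we would have $\gamma<3L$, and $|\Psi-\Psi(v)|>\gamma r/2$ on the ball of radius $\gamma r/(6L)$ about $v+z$. That ball lies in $B_{2r}(v)$, so the mean would be at least $\frac52r\gamma_1$. This proves the claim.

By (iii) and (iv), for small $\eps$ and $|c|$ the map $v\mapsto v+\alpha(\Phi(v)-c)$ sends $\{|v-v_0|_0\le\delta/\kappa\}$ into itself. Brouwer's theorem gives $v\in B_\delta(v_0)$ with $\Phi(v)=c$. If $c\notin E_\eps$, then $v\notin N_\eps$. Let $Q$ be centred at $x_\lambda=p(\cdot,v)$.

As in \cite[Lemma~2.3]{blm}, for $h\le\alpha$ the map $I+hg_0$ is a convex combination of $I$ and $I+\alpha g_0$. Its Lipschitz constant in $|\cdot|_0$ is thus at most $1-h(1-q)/\alpha$. Combining this with \eqref{PG}, \eqref{Q} and \eqref{pt}, we obtain, for $|z|_0\le2\kappa\delta$ and small $h$,
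\[
|Q(z)|_0\le\Bigl(1-h\frac{1-q}{\alpha}+h\kappa^2(\gamma+6L^2h)\Bigr)|z|_0\le\Bigl(1-h\frac{1-q}{2\alpha}\Bigr)|z|_0 .
\]
This range of $z$ covers all initial values in $B_\delta(v_0)$. Iteration gives \eqref{exp}, and uniqueness follows.
\end{proof}

The next proposition is proved in the Appendix. It shows, in turn, that (ii) cannot be deleted for a prescribed detuning, that Theorem~\ref{main}(c) fails for every $k\ge3$, and that the sets $E_\eps$ cannot be replaced by a single null set. In all three examples $g$ is independent of $\eps$.

\begin{proposition}\label{sharp}
\begin{itemize}
\item[\rm(a)] Let $\eps$ be small. If $\omega=0$, system \eqref{ex} has at least three $2\pi$--periodic solutions of size $O(\eps)$. If $\omega=2$, it has exactly one $2\pi$--periodic solution. This solution is $O(\eps)$, and it is asymptotically stable in backward time.
\item[\rm(b)] For each $k\ge3$ there is a continuous piecewise linear $g=g(v)$ with $g(0)=0$ such that every matrix in $\cM$ at $v_0=0$ is Hurwitz, but the zero solution of \eqref{ps} is unstable for all $\eps>0$.
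\item[\rm(c)] There are a scalar Lipschitz function $g(t,v)$ with $g_0(v)=-v$, and a set of detunings having density one at $0$, with the following property. For each $c$ in this set there is a sequence $\eps_n\to0$ along which \eqref{fam}, with $f=0$, has at least three $T$--periodic solutions tending to $-c$.
\end{itemize}
\end{proposition}

\section{Application to an asymmetric oscillator}

Consider the equation
\begin{equation}\label{osc}
\ddot u+\eps d\dot u+u+\eps(bu^+-au^-)=F(t),
\end{equation}
where $d>0$, $a,b\in\R$, $u^\pm=\max\{\pm u,0\}$, and $F$ is continuous and $2\pi$--periodic. The case $a=0$ is the one-mode model of a suspension bridge with weak cables discussed in \cite{blm}. For $a=0$ and $F=1+\eps F_1\cos t$, a locally asymptotically stable periodic solution was found in \cite{blm15}. Stability conditions for forced oscillators in terms of bounds on the stiffness go back to Lazer and McKenna \cite{lm} and to Alonso and Ortega \cite{ao}.

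We apply Theorem~\ref{main} at zero amplitude. There $\cA$ is a continuum if $a\ne b$, so (ii) fails by Remark~\ref{comp}. Homogeneity then turns the local result into a global one.

\begin{theorem}\label{app}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] There are $\eps_0,C,\mu>0$ such that, for every $\eps\in(0,\eps_0]$ and every $F$, equation \eqref{osc} has a $2\pi$--periodic solution $u_*$, and every solution $u$ satisfies
\[
|(u-u_*,\dot u-\dot u_*)(t)|\le Ce^{-\mu\eps t}|(u-u_*,\dot u-\dot u_*)(0)|,\qquad t\ge0 .
\]
\item[\rm(b)] For all $s\in[0,1]$,
\[
\Delta(s):=d^2+\bigl((1-s)a+sb\bigr)^2-\frac{(b-a)^2}{\pi^2}\sin^2\pi s>0 .
\]
\end{itemize}
In particular, {\rm(a)} holds for every $d>0$ if $ab\ge0$.
\end{theorem}

\begin{proof}
Put $e=(\cos t,\sin t)^\top$ and $x=ue+\dot u\dot e$. Then $|x|=|(u,\dot u)|$, and \eqref{osc} becomes
\[
\dot x=\eps g(t,x)+F\dot e,\qquad g(t,x)=-\bigl(d\,\dot e\cdot x+b(e\cdot x)^+-a(e\cdot x)^-\bigr)\dot e .
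\]
This is \eqref{fam} with $c=-\av{F\dot e}/\eps$ and $f=F\dot e-\av{F\dot e}$. Take $v_0=0$, and let $\cF$ contain all functions of zero mean.

For a regular pair $(w,\eps)$ we have $A(w,\eps)=-\frac d2I-\av{\theta\,\dot ee^\top}$, where $\theta(t)=b$ if $e\cdot w>0$ and $\theta(t)=a$ otherwise. The matrix $\av{\theta\,\dot ee^\top}$ has zero trace. Therefore
\[
\operatorname{tr}A=-d,\qquad 4\det A=d^2+\av{\theta}^2-\av{\theta\cos2t}^2-\av{\theta\sin2t}^2 .
\]
Suppose that $e\cdot w>0$ on a fraction $s$ of the period. Then $\av\theta=(1-s)a+sb$. Among sets of given measure, the integral of $\cos(2t-\tau)$ is largest on a superlevel set. Hence
\[
\av{\theta\cos2t}^2+\av{\theta\sin2t}^2\le(b-a)^2\pi^{-2}\sin^2\pi s .
\]
So $4\det A\ge\Delta(s)$, with equality if $e\cdot w$ is a positive multiple of $u_s=\cos2t-\cos\pi s$.

If (b) holds, then (A) holds, and Theorem~\ref{main}(c) gives (B). Fix a small $\eps$, a force $F$ and a solution $u$. Multiplying $F$ and $u$ by the same positive number preserves \eqref{osc}. If the number is small, it makes $|c|$, $\|f\|_\infty$ and $|x(0)|$ as small as we like. So \eqref{exp} applies, and it is invariant under this scaling. Scaling two solutions at once shows that $u_*$ does not depend on $u$. This proves (a).

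Conversely, assume (a), fix $s$, and let $\eps_n\to0^+$. The function $\eps_nu_s$ solves \eqref{osc} with $\eps=\eps_n$ for a suitable $F$, so it is the corresponding $u_*$. The pairs $(\eps_n(u_se+\dot u_s\dot e),\eps_n)$ are admissible and regular. They have a common matrix $A$, with $4\det A=\Delta(s)$. Applying Lemma~\ref{euler} to the tangent field $Az$ along this sequence, we see from (a) that $A$ is Hurwitz. Thus $\Delta(s)>0$.

Finally, let $ab\ge0$ and, by symmetry, $|a|\le|b|$. Then $|(1-s)a+sb|\ge s|b-a|\ge|b-a|\pi^{-1}\sin\pi s$, so (b) holds.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{MY}]
Let $L$ be a Lipschitz constant of $H$, and put $\Lambda=2L+1$. Let $\mathcal X$ be the set of $\Lambda$--Lipschitz planar fields $X$ with
\[
X(0)=0,\qquad |X(z)|\ge m|z|,\qquad \operatorname{div}X\le-a\ \text{ almost everywhere}.
\]
It contains $H-sI$ for $0\le s\le L+1$. Call a field with flow $\varphi_t$ \emph{contracting} if there is $\tau>0$ such that $|\varphi_\tau(z)|\le|z|/2$ for all $z$. The field $H-(L+1)I$ is contracting. We shall decrease $s$ to $0$ in steps of fixed length.

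\emph{Step 1. Every contracting $X\in\mathcal X$ satisfies}
\begin{equation}\label{over}
|\varphi_t(z)|\le C|z|\quad\text{\emph{for all }}t\ge0,\ z\in\R^2,\qquad\text{\emph{where }}C=\Lambda/m\ge1 .
\end{equation}
It suffices to consider $t\le\tau$. Mollification gives smooth $\Lambda$--Lipschitz fields $Y$ with $\operatorname{div}Y\le0$ and $|Y-X|\le\eta$. Their flows $\psi_t$ converge to $\varphi_t$, uniformly on $[0,\tau]\times\R^2$, as $\eta\to0$. Fix a unit vector $e$ and $r_0>0$. Take $\eta<mr_0$ so small that $|\psi_\tau(re)|<r$ for all $r\ge r_0$.

The function $R(r)=\max_{0\le t\le\tau}|\psi_t(re)|$ is Lipschitz. Let $r>r_0$ be a point where it is differentiable, and let the maximum be attained at $t$. Then $t<\tau$. Put $y=\psi_t(re)$ and $\xi=\psi_t'(re)e$. We have $|y|\ge r$. The nonnegative function $r'\mapsto R(r')-|\psi_t(r'e)|$ vanishes at $r$, so $R'(r)=y\cdot\xi/|y|$.

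If $t=0$, then $R'(r)=1$. If $t>0$, then $Y(y)$ is orthogonal to $y$. We use $Y(y)=\psi_t'(re)Y(re)$ and Liouville's formula, as in \cite{ole}, to get
\[
|R'(r)|\,|Y(y)|=|\det(Y(y),\xi)|=\det\psi_t'(re)\,|\det(Y(re),e)|\le\Lambda r+\eta .
\]
Since $|Y(y)|\ge mr-\eta$, in both cases $R'(r)\le(\Lambda r_0+\eta)/(mr_0-\eta)$. Integrating, and letting $\eta\to0$, we obtain
\[
\max_{0\le t\le\tau}|\varphi_t(re)|\le e^{\Lambda\tau}r_0+C(r-r_0).
\]
Letting $r_0\to0$ proves \eqref{over}.

\emph{Step 2. There is $\tau_0>0$ such that every $X\in\mathcal X$ satisfying \eqref{over} has $|\varphi_{\tau_0}(z)|\le|z|/4$ for all $z$.}
These fields form a set $\mathcal Y$ that is compact for locally uniform convergence and invariant under $X\mapsto X(r\,\cdot)/r$, $r>0$. A field in $\mathcal Y$ has no closed orbit, by the divergence theorem. Its only zero is the origin, which is stable, and its forward orbits are bounded. By the Poincar\'e--Bendixson theorem every $\omega$--limit set contains the origin. By stability, all orbits then tend to the origin.

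If the claim were false, after rescaling there would be $X_n\in\mathcal Y$, with flows $\varphi^n_t$, and unit vectors $z_n$ such that $|\varphi^n_n(z_n)|>1/4$. By \eqref{over}, $|\varphi_t^n(z_n)|\ge1/(4C)$ for $0\le t\le n$. A limit of $(X_n,z_n)$ would give a field in $\mathcal Y$ with an orbit that does not tend to $0$, a contradiction.

\emph{Step 3.} By Steps 1 and 2 and Gronwall's lemma, there is $\sigma_0>0$, depending only on $\Lambda$, $m$ and $a$, such that $X+\sigma I$ is contracting whenever $X\in\mathcal X$ is contracting and $0\le\sigma\le\sigma_0$. Starting from $H-(L+1)I$, we reach $H$ in finitely many steps. So $H$ is contracting, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(a) The substitution $x=\eps(y_1+\sin t,y_2)$ transforms \eqref{ex} into
\[
\dot y_1=\eps\bigl(-y_1-\sin t-\omega y_2+2\pi|y_1+\sin t|\sin t\bigr),\qquad
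\dot y_2=\eps\bigl(\omega y_1+\omega\sin t-y_2\bigr).
\]
The averaging function of this system is $(-y_1-\omega y_2+\beta(y_1),\ \omega y_1-y_2)$, where
\[
\beta(y)=\int_0^{2\pi}|y+\sin t|\sin t\,dt,\qquad\beta(0)=0,\qquad\beta'(y)=4\sqrt{(1-y^2)^+}.
\]
Let $\omega=0$ and $y_2=0$. The function $\beta(y_1)-y_1$ changes sign at $0$ and at $\pm\pi$. Lemma~\ref{red} and the intermediate value theorem give three periodic solutions.

Let $\omega=2$. At $y=0$ the set $\cM$ consists of the single matrix $\left(\begin{smallmatrix}3&-2\\2&-1\end{smallmatrix}\right)$, which has the double eigenvalue $1$. Corollary~\ref{cor}(a), applied in reversed time, gives a periodic solution near $y=0$ that is asymptotically stable in backward time.

The difference of two solutions of \eqref{ex} satisfies $\dot\xi=\eps M(t)\xi$, where
\[
M(t)=\begin{pmatrix}-1+2\pi\theta(t)\sin t&-2\\2&-1\end{pmatrix},\qquad|\theta|\le1 .
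\]
Here $\det\av M=5-\int_0^{2\pi}\theta\sin t\,dt\ge1$. The monodromy matrix is $I+2\pi\eps\av M+O(\eps^2)$, uniformly in $\theta$. For small $\eps$ it does not have the eigenvalue $1$, which proves uniqueness.

(b) It suffices to treat $k=3$, since one can append equations $\dot x_j=-\eps x_j$. For small $\nu>0$ put
\[
X(x,y,z)=\bigl(-\operatorname{sign}(y)(|y|-|z|)^+,\ x,\ \nu(|x|-z)\bigr),\qquad g=X-\nu^2I .
\]
The Jacobian matrices of $X$ lie in the compact convex set of matrices
\[
J=\begin{pmatrix}0&-p_1&-p_2\\1&0&0\\\nu p_3&0&-\nu\end{pmatrix},\qquad|p_2|\le p_1\le1,\quad|p_3|\le1 .
\]
So $\cM$ consists of matrices $J-\eta I$ with $\eta=\nu^2$. Put $P=p_1+\nu p_2p_3\ge(1-\nu)p_1$. The characteristic polynomial of $J-\eta I$ is $s^3+a_2s^2+a_1s+a_0$, where
\[
a_2=\nu+3\eta,\qquad a_1=P+2\nu\eta+3\eta^2,\qquad a_0=\nu p_1+\eta P+\nu\eta^2+\eta^3 .
\]
These coefficients are positive, and for $\nu\le1/2$ we have
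\[
a_1a_2-a_0>(\nu+2\eta)P-\nu p_1\ge\nu p_1\bigl((1+2\nu)(1-\nu)-1\bigr)\ge0 .
\]
By the Routh--Hurwitz criterion, all these matrices are Hurwitz.

Now consider the solution $\xi(t)$ of $\dot\xi=X(\xi)$ starting at $(1,0,\zeta)$, where $\frac35\le\zeta\le1$. For $\nu=0$ we have $z\equiv\zeta$. The coordinate $y$ rises to $\zeta$ at unit speed, then follows $\zeta+\sin\tau$ for $0\le\tau\le\pi$, and then falls at unit speed. It returns to $y=0$ transversally at time $2\zeta+\pi$. For small $\nu$, the first return time $t_\nu$ and the return point $(-\varrho,0,\zeta')$ therefore depend continuously on $(\nu,\zeta)$.

Along this arc the function $E=\frac12x^2+\frac12((y-z)^+)^2$ satisfies $\dot E=-\nu(y-z)^+(|x|-z)$. Hence, uniformly in $\zeta$,
\begin{align*}
\tfrac12(\varrho^2-1)&=-\nu\int_0^\pi\sin\tau\,(|\cos\tau|-\zeta)\,d\tau+o(\nu)=\nu(2\zeta-1)+o(\nu),\\
\zeta'-\zeta&=\nu\int_0^{t_\nu}(|x|-z)\,dt=\nu\bigl(2\zeta+2-\zeta(2\zeta+\pi)\bigr)+o(\nu).
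\end{align*}
It follows that
\[
\zeta'-\varrho\zeta=\nu\bigl(2+(3-\pi)\zeta-4\zeta^2\bigr)+o(\nu).
\]
For small $\nu$ this is positive at $\zeta=\frac35$ and negative at $\zeta=1$. So some $\zeta$ satisfies $\zeta'=\varrho\zeta$, and for this value $\varrho\ge1+\nu/5+o(\nu)$.

The field $X$ is positively homogeneous and commutes with $(x,y,z)\mapsto(-x,-y,z)$. Therefore $\xi(2jt_\nu)=\varrho^{2j}\xi(0)$ for $j\in\mathbb N$. The function $e^{-\nu^2t}\xi(t)$ and its positive multiples solve $\dot\xi=g(\xi)$. They are unbounded, because $\varrho e^{-\nu^2t_\nu}>1$ for small $\nu$. Thus the origin is unstable, and the factor $\eps$ only rescales time.

(c) Remove from $\R$ the open intervals $(j2^{-n},\,j2^{-n}+2^{-3n/2})$ for $j\in\mathbb Z$ and $n\ge6$. What remains is a closed set of positive measure. Let $Z$ be a translate of it that has $0$ as a density point, and put $\chi=\operatorname{dist}(\cdot,Z)$.

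Take $T=1$. Let $U$ be a smooth periodic function of zero mean, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\frac34]$. Let $\sigma$ be a continuous periodic function that vanishes on $[0,1]$ outside these two intervals, and whose integrals over them are $-1$ and $1$ respectively. Put
\[
g(t,v)=-v+\dot U(t)+2\sigma(t)\chi(v).
\]
Then $g_0(v)=-v$. Let $v_*$ be any density point of $Z$, and put $c=-v_*$. These values of $c$ form a set of density one at $0$.

If $|v-v_*|\le\eps$, then $p(t,v)=v_*+O(\eps)$ and $\chi(p)=O(\eps)$. Hence $g(t,p)-\av{g(\cdot,p)}=\dot U+O(\eps)$, which gives $p(t,v)=v+\eps U(t)+O(\eps^2)$. Consequently
\begin{equation}\label{last}
\Phi(v)-c=v_*-v+2\chi(v+\eps)-2\chi(v)+O(\eps^2).
\end{equation}

For large $n$, the complement of $Z$ contains an interval of length $\ell=2^{-3n/2}$ whose left endpoint lies in $[v_*+2^{-n},v_*+2^{1-n}]$. Let $y$ be the left endpoint of the component of $\R\setminus Z$ containing this interval. Then $\chi(y)=0$ and $\chi(y+\ell/2)=\ell/2$. Because $v_*$ is a density point, $2^{-n-1}\le y-v_*\le2^{1-n}$ and $\chi(v_*+3\ell/4)=o(\ell)$.

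Take $\eps=\eps_n=y-v_*-\ell/4$. Then $\eps^2=o(\ell)$ and $\ell=o(\eps)$. By \eqref{last},
\[
\Phi(v_*+\ell/4)-c\le-\ell/4+o(\ell)<0,\qquad\Phi(v_*+3\ell/4)-c=\ell/4+o(\ell)>0 .
\]
On bounded sets we also have $\Phi(v)-c=v_*-v+O(\eps)$. So $\Phi-c$ has at least three zeros within $O(\eps)$ of $v_*$, and each of them gives a periodic solution.
\end{proof}

\end{document}
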